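\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\Po}{\mathcal P}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}{\rightsquigarrow}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\df}{def}

\begin{document}
\title{\bf Gaussian and non-Gaussian fluctuations in combinatorial
optimization for random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mitsche and Penrose proved a law of large numbers, in the thermodynamic
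limit $nr_n^d\to t$, for a class of functionals that includes the
independence and domination numbers of the random geometric graph. We
determine when this whole class obeys a central limit theorem (CLT). For
uniform points it does so for all $t$ if $d\le2$, and for $t$ below the
percolation threshold $\lambda_c$ if $d\ge3$. For every $d\ge3$ and every
$t>\lambda_c$, some functional in the class has a non-Gaussian limit law.
For $d\geq 3$ and large $t$, so does the matching number of the bipartite
random geometric graph. In both cases the limit is a centred maximum of two
correlated Gaussian variables. Our CLT allows an arbitrary sampling
density.
\end{abstract}

\section{Introduction}

A random geometric graph (RGG) is formed by sampling $n$ independent points
in $\R^d$ and joining those at distance at most $r_n$. In the
\emph{thermodynamic limit} $nr_n^d\to t\in(0,\infty)$, many optimization
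problems on this graph have values of order $n$. Mitsche and Penrose
\cite[Theorem 2.1]{MP} proved a strong law of large numbers (LLN) for all
functionals satisfying five conditions P1--P5, chiefly subadditivity and
superadditivity up to a boundary term. Their examples include the
independence, domination and clique-covering numbers. They suggested that a
Gaussian limit should hold when the graph is everywhere subcritical and the
functional is additive over components.

Here we ask whether the hypotheses of their LLN always give a central limit
theorem (CLT). Let $\lambda_c$ be the continuum percolation threshold. For
uniform points in the unit cube the answer is as follows.
\begin{itemize}
\item If $d\le2$, the CLT holds for every functional in the class and every
$t$.
\item If $d\ge3$ and $t<\lambda_c$, it again holds for every functional in
the class.
\item If $d\ge3$ and $t>\lambda_c$, some functional in the class has a
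non-Gaussian limit law.
\end{itemize}
See Theorems \ref{th:clt} and \ref{th:non}. The remaining value
$t=\lambda_c$ falls on the Gaussian side provided that there is no infinite
component at criticality. The functional in the third statement is built
for the purpose, but the same limit law occurs, at high density, for the
bipartite matching problem studied in \cite{MP} (Theorem \ref{th:bm}). We
do not decide whether the independence number itself obeys a CLT when
$d\ge3$ and $t>\lambda_c$.

We turn to earlier work. In the subcritical case, CLTs for particular
parameters are known from the theory of stabilization; see \cite{PY} for
the independence number. The closest result that needs no stabilization is
due to Su \cite{Su}, who recently proved CLTs for the planar travelling
salesman and minimum matching lengths. The mechanism goes back to Aizenman
and Wehr \cite{AW}: in the plane, an error bounded by the perimeter cannot
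have Gaussian fluctuations with variance proportional to the area. Su's
limit theorems assume homogeneity of degree one, which RGG parameters lack.
However, the variance bound \cite[Theorem 3.1]{Su} does not, and the planar
case of our Lemma \ref{lem:bdy} is an estimate of the same kind. We give a
short martingale proof, but claim no novelty for the principle. The passage
through independent blocks, and the conditioning on a window of sample
sizes, also appear in \cite{Su}.

The main new contribution concerns $d\ge3$. There a maximum independent set
in a dense bipartite RGG lies almost entirely in one vertex class, and the
competition between the classes produces a maximum of two Gaussian
variables. This picture comes from the random field Ising model \cite{IM},
whose free energy does obey a CLT when the boundary condition selects one
phase \cite{Ch}. To establish it we adapt the argument of Ding and Zhuang
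\cite{DZ}, which reverses spins and disorder together, and the
coarse-graining of Fisher, Fr\"ohlich and Spencer \cite{FFS}. We then use
supermodularity to express the value of each phase as a sum of local terms.

\textbf{Organization of the paper.} Section \ref{sec:state} contains the
general results. Sections \ref{sec:graph} and \ref{sec:weight} treat graph
parameters and weighted problems. The Gaussian limits are proved in Section
\ref{sec:clt}, and the non-Gaussian ones in Section \ref{sec:non}.

\section{Statement of general results}\label{sec:state}

\subsection{Preliminaries}

Let $\mu$ be a diffuse probability measure on $\R^d$. Let $f$ be the
density of its absolutely continuous part and $\mu^\perp$ its singular
part. Let $X_1,X_2,\ldots$ be independent with law $\mu$, and let $N_n$ be
an independent Poisson variable with mean $n$. Put
$\X_n:=\{X_1,\ldots,X_n\}$ and $\Po_n:=\X_{N_n}$.

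Write $B_r(x)$ for the closed Euclidean ball, $o$ for the origin,
$Q_s:=[-s/2,s/2)^d$, and $\mu_U$ for the uniform law on $Q_1$. Let
$\cH_\lambda$ be a homogeneous Poisson process of intensity $\lambda$, and
$\cH_{\lambda,s}:=\cH_\lambda\cap Q_s$. The graph $G(\X,r)$ joins points of
$\X$ at distance at most $r$. The threshold $\lambda_c$ is the supremum of
those $\lambda$ for which $G(\cH_\lambda,1)$ almost surely has no infinite
component.

For random variables $F_n$ we write $F_n\fl\xi$ if
\[
n^{-1/2}(F_n-\E F_n)\to\xi\ \text{ in distribution, and }\
n^{-1}\Var F_n\to\Var\xi .
\]
Throughout, $\xi_1$ and $\xi_2$ are independent standard normal variables.

\subsection{Nearly additive functionals}

Let $\zeta$ be a real function on finite subsets of $\R^d$ with
$\zeta(\varnothing)=0$, and put $\zeta_r(\X):=\zeta(r^{-1}\X)$. For
disjoint finite $\Y,\cZ$, let $\partial_\cZ\Y$ be the set of points of $\Y$
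within distance $1$ of $\cZ$. The class in \cite{MP} consists of the
nonnegative $\zeta$ that are measurable (P1), translation invariant (P2),
and satisfy the following, for some constants $c_1,c_2\geq0$.
\begin{itemize}
\item[P3] $\zeta(\Y\cup\cZ)\le\zeta(\Y)+\zeta(\cZ)+c_1$.
\item[P4] $\zeta(\Y\cup\cZ)\ge\zeta(\Y)+\zeta(\cZ)-c_2|\partial_\cZ\Y|$.
\item[P5] $\sup\{\zeta(\X)/|\X|:\X\subset B_\delta(o),\,|\X|\ge1/\delta\}
\to0$ as $\delta\downarrow0$.
\end{itemize}
Property P5 follows from P5$'$, which says that $\zeta$ is bounded on
subsets of $B_{1/2}(o)$. The LLN of \cite{MP} states that
$n^{-1}\zeta_{r_n}(\X_n)\to\int\rho(tf(x))f(x)\,dx$, where
$\rho(\lambda):=\lim_{s\to\infty}\E\zeta(\cH_{\lambda,s})/(\lambda s^d)$.
This last limit exists under P1--P4.

Our CLT needs less. Call a real-valued $\zeta$ \emph{nearly additive} if it
satisfies P1, P2 and, for some constant $c_0$ and all disjoint finite
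$\Y,\cZ$,
\begin{equation}\label{A}
|\zeta(\Y\cup\cZ)-\zeta(\Y)-\zeta(\cZ)|\le c_0(1+|\partial_\cZ\Y|).
\end{equation}
These functionals form a linear space, which contains $|\cdot|$ and all
functionals satisfying P1--P4. Taking $\Y$ to be a singleton shows that
they are \emph{Lipschitz}, meaning that
$|\zeta(\X)-\zeta(\X')|\le K|\X\triangle\X'|$ for some constant $K$. When
$\mu^\perp\ne0$ we also require
\begin{equation}\label{B}
\sup\{|\zeta(\Y\cup\cZ)-\zeta(\cZ)|:
\Y\subset B_{1/2}(o),\ \cZ\subset\R^d\text{ finite}\}<\infty .
\end{equation}

\subsection{Gaussian limits}

If $d\le2$, put $J:=(0,\infty)$. If $d\ge3$, let $J$ be the set of
$\lambda>0$ for which $G(\cH_\lambda,1)$ almost surely has no infinite
component, so that $(0,\lambda_c)\subset J\subset(0,\lambda_c]$.

\begin{theo}[General CLT]\label{th:clt}
Let $\zeta$ be nearly additive. For $\lambda\in J$ the limits
\[
\sigma^2(\lambda):=\lim_{s\to\infty}
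\frac{\Var\zeta(\cH_{\lambda,s})}{\lambda s^d},\qquad
\beta(\lambda):=\lim_{s\to\infty}
\frac{\Cov(\zeta(\cH_{\lambda,s}),|\cH_{\lambda,s}|)}{\lambda s^d}
\]
exist, and they are bounded and continuous on $J$. Suppose that
$nr_n^d\to t\in(0,\infty)$, that $tf\in J\cup\{0\}$ almost everywhere, and
that either $\mu^\perp=0$ or \eqref{B} holds. Then
\[
\zeta_{r_n}(\Po_n)\fl\tau_P\,\xi_1,\qquad
\zeta_{r_n}(\X_n)\fl\tau\,\xi_1,
\]
where, with integrals taken over $\{f>0\}$,
\[
\tau_P^2:=\int\sigma^2(tf(x))f(x)\,dx,\qquad
\tau^2:=\tau_P^2-\Big(\int\beta(tf(x))f(x)\,dx\Big)^2 .
\]
Under P1--P4, the function $\lambda\rho(\lambda)$ is continuously
differentiable in the interior of $J$, with derivative $\beta(\lambda)$.
\end{theo}

\begin{prop}[Positivity of the variance]\label{pr:pos}
In the setting of Theorem \ref{th:clt}, suppose that $\int f>0$ and that
\begin{equation}\label{sep}
0\le\zeta(\Y\cup\cZ)-\zeta(\Y)-\zeta(\cZ)\le c_1
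\quad\text{whenever }\partial_\cZ\Y=\varnothing ,
\end{equation}
as is the case under P3 and P4. Suppose that for some $k$ the essential
supremum and infimum of $\zeta(\{x_1,\ldots,x_k\})$ over $(\R^d)^k$ differ
by more than $c_1$. Then $\tau>0$.
\end{prop}

When $\mu^\perp=0$ the last condition is also necessary, since without it
$\Var\zeta_{r_n}(\X_n)\le c_1^2$.

\medskip\noindent{\bf Remark.} One cannot replace \eqref{B} by P5 in
Theorem \ref{th:clt}. Let $\psi$ be the continuous function on $[0,\infty)$
which, for $k=0,1,\ldots$ in turn, follows the line $2^{-k}x$ until
$x=100^k$ and then descends with slope $-1$ to the line $2^{-k-1}x$. It is
$1$-Lipschitz, and $\psi(x)/x$ is nonincreasing with limit $0$, so $\psi$
is subadditive. Hence for $d=2$ the functional
$\zeta(\X):=4\int\psi(|\X\cap(u+Q_{1/2})|)\,du$ satisfies P1--P5. Take
$\mu$ uniform on $[0,1]\times\{0\}$ and $r_n=n^{-1/2}$. Let $\sqrt n/2$ run
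through the integers nearest to the midpoints of the descents. The descents
have length $\gg n^{1/4}$, so an extra point with law $\mu$ changes
$\zeta_{r_n}(\Po_n)$ by $-1+o(1)$ in mean. By the Mecke formula,
$\Cov(\zeta_{r_n}(\Po_n),N_n)\sim-n$. The variance is therefore at least
$(1-o(1))n$, although $f=0$.

\subsection{Non-Gaussian limits}

The next result shows that the restriction to $J$ is sharp.

\begin{theo}[Failure of the CLT throughout the supercritical phase]
\label{th:non}
Let $d\ge3$, $t>\lambda_c$, $\mu=\mu_U$ and $r_n=(t/n)^{1/d}$. There is a
nonnegative functional $\zeta$ satisfying P1--P5, with $c_1=0$, such that
\begin{equation}\label{skew}
\zeta_{r_n}(\X_n)\fl a_1\xi_1+a_2\big(|\xi_2|-\sqrt{2/\pi}\big)
\end{equation}
for some $a_1\ge0$ and $a_2>0$. The same holds for $\Po_n$, possibly with
another $a_1$.
\end{theo}

The limit in \eqref{skew} has third moment
$a_2^3\sqrt{2/\pi}\,(4/\pi-1)>0$. By convergence of types, no other
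centring and scaling gives a nondegenerate normal limit.

\section{Applications to graph parameters}\label{sec:graph}

We consider all nine parameters treated in \cite[Section 3]{MP}, with the
definitions given there. Below, $H$ is a fixed connected graph on $h\ge2$
vertices.

\begin{theo}[CLT for parameters of the RGG]\label{th:graph}
Suppose that $\int f>0$ and $nr_n^d\to t\in(0,\infty)$. If $d\ge3$, suppose
also that $tf<\lambda_c$ almost everywhere. Let $F_n$ be the independence,
domination, clique-covering, eternal domination, vertex cover, $H$-packing
or edge cover number of $G(\X_n,r_n)$, or its number of components or of
isolated vertices. Then $F_n\fl\tau\xi_1$ for some $\tau>0$.
\end{theo}

\begin{proof}
Write $\psi_H$ for the $H$-packing number. By \cite[Section 3]{MP},
Properties P1--P4 and P5$'$ hold for the first four parameters, for the
last two, and for $|\cdot|/h-\psi_H$. We check \eqref{B} for these seven,
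taking $\Y$ and $\cZ$ disjoint. The upper bound on
$\zeta(\Y\cup\cZ)-\zeta(\cZ)$ follows from P3 and P5$'$. The independence,
clique-covering and eternal domination numbers are nondecreasing in the
point set \cite[Section 3]{MP}, which gives their lower bound.

For the others, split $\cZ\cap B_{h+1}(o)$ into a bounded number of
cliques. A dominating set for $\Y\cup\cZ$ gives one for $\cZ$ on discarding
$\Y$ and adding a vertex from each clique. Each clique meets just one
component of $G(\cZ,1)$, so $\Y$ affects boundedly many components and
isolated vertices. Given an $H$-packing of $\Y\cup\cZ$, delete the copies
that meet $\Y$ and repack the freed vertices of $\cZ$ within the cliques.
Fewer than $h$ of them are left over in each clique. This proves \eqref{B}.

The vertex cover number is $n$ minus the independence number. The edge
cover number is $n-\psi_{K_2}$ minus the number of isolated vertices.
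Multiples of $n$ disappear on centring, so Theorem \ref{th:clt} applies in
all nine cases. Each parameter is additive over components, and
distinguishes the complete from the empty graph on $k$ vertices for large
$k$. Proposition \ref{pr:pos}, with $c_1=0$, gives $\tau>0$.
\end{proof}

\section{Applications to weighted complete graphs}\label{sec:weight}

Give the edge $xy$ weight $w((x-y)/r_n)$. Suppose that $w\ge0$ is
measurable and symmetric, vanishes continuously at $o$, and equals its
supremum $w_{\max}\in(0,\infty)$ outside $B_1(o)$. The travelling salesman
and minimum matching functionals then satisfy P1--P4
\cite[Sections 4.1, 4.2]{MP}, so Theorem \ref{th:clt} applies to them for
absolutely continuous $\mu$. So does Proposition \ref{pr:pos}: compare $k$
points close together with $k$ points far apart.

Bipartite matching shows both kinds of behaviour. Let $\X'_n$ be an
independent copy of $\X_n$. Let $BM_n$ be the least weight of a perfect
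matching of $\X_n$ with $\X'_n$, for $w=1-{\bf 1}_{B_1(o)}$. Thus $n-BM_n$
is the matching number of the bipartite RGG. An LLN for $BM_n$ is proved in
\cite[Section 4.3]{MP}.

\begin{theo}[Limit laws for bipartite matching]\label{th:bm}
Let $\mu=\mu_U$ and $r_n=(t/n)^{1/d}$.

(i) If $d\le2$, then for every $t>0$ we have $BM_n\fl\tau\xi_1$ for some
$\tau>0$.

(ii) If $d\ge3$, there is $t_0(d)<\infty$ such that for every $t\ge t_0(d)$,
\[
BM_n\fl a_1\xi_1+a_2\big(|\xi_2|-\sqrt{2/\pi}\big)
\quad\text{for some }a_1\ge0,\ a_2>0 .
\]
\end{theo}

\section{Proof of the Gaussian limits}\label{sec:clt}

\subsection{Lipschitz functionals}

Let $F$ be measurable and $K$-Lipschitz. By Azuma's inequality,
\begin{equation}\label{mombin}
\Var F(\X_n)\le Cn,\qquad \E|F(\X_n)-\E F(\X_n)|^4\le Cn^2,
\end{equation}
with $C=C(K)$. Let $\Pi_\nu$ be a Poisson process with a finite diffuse
intensity measure $\nu$ of total mass $|\nu|$. Given the number of points,
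the conditional mean of $F(\Pi_\nu)$ is a $K$-Lipschitz function of that
number. Together with \eqref{mombin}, this gives
\begin{equation}\label{mompo}
\Var F(\Pi_\nu)\le C|\nu|,\qquad
\E|F(\Pi_\nu)-\E F(\Pi_\nu)|^4\le C(|\nu|+|\nu|^2).
\end{equation}

\begin{lemm}[De-Poissonization]\label{lem:depo}
Let $F_n$ be measurable $K$-Lipschitz functionals. Suppose that for some
constants $b_n$,
\[
n^{-1/2}\big(F_n(\Po_n)-b_n,\ N_n-n\big)\to(g(\Xi),Z)
\]
in distribution, where $(\Xi,Z)$ is a centred Gaussian vector and $g$ is
Lipschitz. Put $\Xi':=\Xi-\E[\Xi\,|\,Z]$. Then
\[
F_n(\Po_n)\fl g(\Xi)-\E g(\Xi),\qquad F_n(\X_n)\fl g(\Xi')-\E g(\Xi').
\]
The same holds for two independent samples, Poissonized independently, with
$Z\in\R^2$.
\end{lemm}

\begin{proof}
Condition on $|N_n-n|\le\delta\sqrt n$. This leaves the law of $\X_n$
unchanged and forces $|F_n(\X_n)-F_n(\Po_n)|\le K\delta\sqrt n$. The
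conditional law of $n^{-1/2}(F_n(\Po_n)-b_n)$ tends to that of $g(\Xi)$
given $|Z|\le\delta$. On this event $g(\Xi)=g(\Xi')+O(\delta)$, and $\Xi'$
is independent of $Z$. Letting $\delta\downarrow0$ gives
$n^{-1/2}(F_n(\X_n)-b_n)\to g(\Xi')$ in distribution. For either input,
tightness and \eqref{mombin} or \eqref{mompo} bound the fourth moment of
$n^{-1/2}(F_n-b_n)$. Hence its first two moments converge. The proof for
two samples is the same.
\end{proof}

\subsection{The influence of the exterior}

Let $\zeta$ be nearly additive and put $S_k:=[0,2^k)^d$. For a finite
diffuse measure $\nu$ on $S_k$, define
\[
e(\nu):=\sup_{\cZ}\Var[\zeta(\Pi_\nu\cup\cZ)-\zeta(\Pi_\nu)],
\]
where $\cZ$ ranges over finite subsets of $\R^d\setminus S_k$. Also put
\[
v(\nu):=\Var\zeta(\Pi_\nu),\qquad c(\nu):=\Cov(\zeta(\Pi_\nu),|\Pi_\nu|).
\]
By \eqref{mompo}, all three are at most $C|\nu|$ in absolute value. They
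are continuous in total variation, because $\Pi_\nu$ and $\Pi_{\nu'}$ can
be coupled to differ in a Poisson number of points with mean
$\|\nu-\nu'\|$. Let $\eps_k(\lambda)$, $\sigma_k^2(\lambda)$ and
$\beta_k(\lambda)$ be their respective values at
$\nu=\lambda\Leb|_{S_k}$, divided by $\lambda2^{kd}$.

\begin{lemm}\label{lem:bdy}
As $k\to\infty$, $\eps_k\to0$ uniformly on compact subsets of $J$.
\end{lemm}

\begin{proof}
Fix $\lambda_0\in J$ and consider $\lambda\le\lambda_0$. For a cube $B$,
let $\partial_1B$ be the set of its points within distance $1$ of its
complement. For finite $\cZ_0$ outside $S_k$, put
$g_0(\Y):=\zeta(\Y\cup\cZ_0)-\zeta(\Y)$ for $\Y\subset S_k$.

\emph{The case $d\ge3$.} Let $\Y^\partial$ be the union of the components
of $G(\Y,1)$ that meet $\partial_1S_k$. Two uses of \eqref{A} give
$|g_0(\Y)-g_0(\Y^\partial)|\le2c_0$. Hence adding a point $x$ to $\Y$
changes $g_0(\Y^\partial)$ by at most $2K+4c_0$. There is no change unless
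the component of $x$ meets $\partial_1S_k$. By the Poincar\'e inequality
\cite[Theorem 18.7]{LP},
\[
\Var g_0(\cH_\lambda\cap S_k)\le 8c_0^2+C\lambda\int_{S_k}p_k(x)\,dx,
\]
where $p_k(x)$ is the probability that the component of $x$ in
$G(\cH_{\lambda_0}\cup\{x\},1)$ meets $\partial_1S_k$. That component is
almost surely finite, so the integral is $o(2^{kd})$.

\emph{The case $d\le2$.} Let $\G_k$ be the class of measurable functions
$g$ on finite subsets of $S_k$ such that
\begin{equation}\label{flat}
|g(\Y\cup\cZ)-g(\cZ)|\le2c_0(1+|\Y\cap\partial_1B|)
\end{equation}
for all dyadic cubes $B\subset S_k$ of side at least $1$, all
$\Y\subset B$ and all $\cZ\subset S_k\setminus B$. Two uses of \eqref{A}
show that $g_0\in\G_k$. So it suffices to prove that
\[
v_k:=2^{-kd}\sup\{\Var g(\cH_\lambda\cap S_k):g\in\G_k,\
\lambda\le\lambda_0\}\to0 .
\]
Taking $B=S_k$ in \eqref{flat} gives
\begin{equation}\label{osc}
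|g-\E g|\le2c_0(2+D+\E D),
\end{equation}
where $D:=|\cH_\lambda\cap\partial_1S_k|$ is Poisson with mean at most
$2d\lambda_02^{k(d-1)}$. For $d=1$ it follows that $v_k=O(2^{-k})$. For
$d=2$ it follows that $v_k\le C$ and $\E|g-\E g|^3\le C8^k$.

Let $d=2$ and $g\in\G_j$ with $j>k$. Reveal the points in the $4^{j-k}$
dyadic squares of side $2^k$, one square at a time. The right side of
\eqref{flat} does not involve $\cZ$, so \eqref{flat} survives fixing the
earlier squares and averaging over the later ones. Thus, given the past,
each martingale increment is a centred translate of a member of $\G_k$. Its
conditional variance is at most $4^kv_k$. Hence $v_j\le v_k$, and $v_k$
decreases to a limit $v_\infty$.

Choose $g_k\in\G_{2k}$ and intensities at most $\lambda_0$ such that
$T_k:=4^{-k}(g_k-\E g_k)$ has variance tending to $v_\infty$. Decompose
$T_k$ into $4^k$ increments as above. The sum of their conditional
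variances is at most $v_k$ and has mean tending to $v_\infty$. It therefore
tends to $v_\infty$ in probability. The sum of their third absolute moments
is $O(2^{-k})$. By the martingale CLT \cite[Corollary 3.1]{HH}, $T_k$ is
asymptotically normal with variance $v_\infty$. But \eqref{osc} gives a
constant $C'$ with $\Pr[|T_k|>C']\to0$. Therefore $v_\infty=0$.
\end{proof}

\subsection{Approximation by independent blocks}

\begin{proof}[Proof of Theorem \ref{th:clt}]
Tile $\R^d$ by translates $B$ of $S_k$. Given a finite diffuse measure
$\nu$, let $\nu_B$ be its restriction to $B$, translated to $S_k$. Write
\[
\zeta(\Pi_\nu)=\sum_B\zeta(\Pi_\nu\cap B)+\Delta .
\]
Given the points outside $B$, the conditional variance of $\Delta$ is at
most $e(\nu_B)$. By the Efron--Stein inequality,
\begin{equation}\label{ES}
\Var\Delta\le\sum_Be(\nu_B).
\end{equation}

First take $\Pi_\nu=\cH_{\lambda,s}$ and let $s\to\infty$. Only
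$O(s^{d-1})$ cubes meet the boundary of $Q_s$. By \eqref{ES}, every limit
point of $(\Var\zeta(\cH_{\lambda,s})/(\lambda s^d))^{1/2}$ lies within
$\eps_k(\lambda)^{1/2}$ of $\sigma_k(\lambda)$. The same holds for the
normalized covariance and $\beta_k(\lambda)$. By Lemma \ref{lem:bdy}, the
limits $\sigma$ and $\beta$ exist, and $\sigma_k\to\sigma$,
$\beta_k\to\beta$ uniformly on compact subsets of $J$. So they are bounded
and continuous. Differentiating the Poisson weights shows that $\beta_k$ is
the derivative in $\lambda$ of $2^{-kd}\E\zeta(\cH_\lambda\cap S_k)$. This
gives the assertion about $\rho$.

Now take $\Pi_\nu=r_n^{-1}\Po_n$, and let $B(x)$ be the cube containing
$x/r_n$. For $h\in\{e,v,c\}$ and fixed $k$, we claim that
\begin{equation}\label{riem}
\frac1n\sum_Bh(\nu_B)=\int\frac{h(\nu_{B(x)})}{|\nu_{B(x)}|}\,\mu(dx)
\to\int\frac{h(tf(x)\Leb|_{S_k})}{tf(x)2^{kd}}f(x)\,dx .
\end{equation}
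The integrand in the middle is bounded. By the Lebesgue differentiation
theorem, $\nu_{B(x)}\to tf(x)\Leb|_{S_k}$ in total variation for
Lebesgue-almost every $x$. This handles the absolutely continuous part of
$\mu$.

For the singular part, \eqref{B} gives $|h(\nu)|\le C_k(1+|\nu|^{1/2})$. So
it is enough that $|\nu_{B(x)}|\to\infty$ in $\mu^\perp$-measure. All but
an arbitrarily small part of $\mu^\perp$ is carried by a compact
Lebesgue-null set. Such a set meets $o(n)$ of the cubes $r_nB$. For fixed
$M$, those among them with $|\nu_B|\le M$ have $\mu$-measure at most $M/n$
each, and so $o(1)$ in total. This proves \eqref{riem}.

Since $\mu$ is diffuse, $\max_B|\nu_B|=o(n)$, and so
$\sum_B(|\nu_B|+|\nu_B|^2)=o(n^2)$. By \eqref{mompo}, \eqref{riem} and
Lyapunov's CLT, the pair $(\sum_B\zeta(\Pi_\nu\cap B),N_n)$, centred and
divided by $\sqrt n$, has a Gaussian limit. The variances converge to
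$\int\sigma_k^2(tf)f$ and $1$, and the covariance to $\int\beta_k(tf)f$.
Also, by \eqref{ES} and \eqref{riem},
\[
\limsup_{n\to\infty}n^{-1}\Var\Delta\le\int\eps_k(tf)f ,
\]
which tends to $0$ as $k\to\infty$ by Lemma \ref{lem:bdy} and bounded
convergence. Hence $(\zeta_{r_n}(\Po_n),N_n)$ obeys the joint CLT with
$\sigma,\beta$ in place of $\sigma_k,\beta_k$. Lemma \ref{lem:depo}
completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:pos}]
We use local modifications, as in \cite{AB}. There are $a,\delta>0$ and
sets $E_1,E_2$ of $k$-point configurations in $Q_a$, both of positive
measure, with $\zeta(\Y_1)\ge\zeta(\Y_2)+c_1+\delta$ for all $\Y_i\in E_i$.
Put $F:=\zeta-\beta(\lambda)|\cdot|$. By \eqref{sep},
$F(\Y_1\cup\cZ)\ge F(\Y_2\cup\cZ)+\delta$ for every $\cZ$ outside
$Q_{a+4}$.

Reveal $\cH_{\lambda,s}$ successively in $\Theta(s^d)$ disjoint translates
of $Q_{a+4}$ inside $Q_s$. Given the past, each martingale increment of
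$F(\cH_{\lambda,s})$ takes values at least $\delta$ apart on two events of
fixed positive probability. Hence
\[
\sigma^2(\lambda)-\beta(\lambda)^2
=\lim_{s\to\infty}\Var F(\cH_{\lambda,s})/(\lambda s^d)>0 .
\]
By the Cauchy--Schwarz inequality,
$\tau^2\ge\int(\sigma^2-\beta^2)(tf)f>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bm}(i)]
Give the two samples the signs $+$ and $-$. For a signed point set, join
points of opposite sign within distance $1$, and let $\phi$ be the number
of points missed by a maximum matching. Then
\[
0\le\phi(\Y)+\phi(\cZ)-\phi(\Y\cup\cZ)\le2|\partial_\cZ\Y| .
\]
The proofs above apply unchanged to Poisson points with independent uniform
signs, and give a joint CLT for $\phi$ and the numbers of points of each
sign. Now apply the two-sample form of Lemma \ref{lem:depo}, noting that
$BM_n=\phi/2$. For positivity, take $F$ to be $\phi$ minus any linear
combination of the two counts. Let $E_1$ and $E_2$ consist of non-adjacent
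and adjacent pairs of opposite sign, respectively.
\end{proof}

\section{Proof of the non-Gaussian limits}\label{sec:non}

Throughout this section $d\ge3$. We use a large parameter $R$, which is
fixed before $s\to\infty$. The positive constants $c,C$ may change from
line to line. They depend only on $d$ and, in Model II below, on $t$.

\subsection{Two signed models}

A \emph{signed system} is a finite set of \emph{sites} in $\R^d$, each with
a sign $+$ or $-$, together with a symmetric relation, called being
\emph{near}, that holds only between sites within distance $R$. Joining
near sites of opposite sign gives a bipartite graph. Let $n_\pm$ be the
numbers of sites of each sign, $\alpha$ the independence number, and $\phi$
the number of sites missed by a maximum matching. By K\H{o}nig's theorem,
\begin{equation}\label{konig}
\phi=2\alpha-n_+-n_- .
\end{equation}
Deleting a site changes $\phi$ by $1$. Reversing one sign changes $\alpha$
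by at most $1$.

\medskip\noindent{\bf Model I.} The positive and negative sites are
independent copies of $\cH_{1,s}$. All pairs within distance $R$ are near.

\medskip\noindent{\bf Model II.} Fix $t>\lambda_c$. We extract a signed
system from an unsigned point set $\X$. The model is the case
$\X=\cH_{t,s}$.

Put $\eta:=1/(10d)$, and let $e_1,\ldots,e_d$ be the coordinate vectors.
For any $u\in\R^d$, the nearest of the $2d$ points $\pm\eta e_i$ is at
squared distance at most $\|u\|^2-2\eta\|u\|/\sqrt d+\eta^2$ from $u$. For
$r\in\{1/2,1\}$ this is less than $r^2$ whenever $\|u\|\le r$. So we can
fix $b\in(0,\eta/10)$ with
\begin{equation}\label{cover}
B_{r+b}(o)\subset\bigcup_{i,\pm}B_{r-b}(\pm\eta e_i),\qquad r\in\{1/2,1\}.
\end{equation}
Call a pair $\{x,y\}\subset\X$ with midpoint $p$ a \emph{dipole} if
\begin{itemize}
\item $\|x-y\|\le b$ and $(x_1-y_1)(x_2-y_2)\ne0$; and
\item $B_{1/2}(p)$ contains exactly $2d$ other points of $\X$, one in each
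ball $B_b(p\pm\eta e_i)$.
\end{itemize}
Its \emph{sign} is that of $(x_1-y_1)(x_2-y_2)$. The $2d$ other points are
its \emph{shields}, and the one in $B_b(p+\eta e_2)$ is its \emph{anchor}.

The midpoints $p,p'$ of distinct dipoles satisfy
\begin{equation}\label{hard}
\|p-p'\|>1/2+b .
\end{equation}
Otherwise, by \eqref{cover}, a shield of the first lies in $B_{1/2}(p')$,
and hence within $\eta+b$ of $p'$. Then $\|p-p'\|\le2\eta+2b$, so the
second pair lies in $B_{1/2}(p)$. But that ball contains only one pair of
points of $\X$ at distance at most $b$.

Let $\X^*$ be $\X$ with both points of every dipole deleted, and put
$G^*:=G(\X^*,1)$. By \eqref{hard}, all shields belong to $\X^*$. The
shields of a dipole are mutually adjacent, and by \eqref{cover} every
neighbour of a dipole point is within distance $1$ of one of them. So any
path in $G(\X,1)$ between points of $\X^*$ can be rerouted in $G^*$ through
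the shields of the dipoles it visits.

The \emph{sites} are the midpoints of those dipoles whose anchor is
connected in $G^*$ to a point more than $\sqrt R$ away from it. They carry
the signs of their dipoles. Two sites are \emph{near} if they are within
distance $R$ and their anchors are joined in $G^*$ by a path of Euclidean
diameter at most $20dR$. Write $\phi(\X)$ for the value of $\phi$ on this
system. Finally, let
\[
\kappa(\X):=\int_{\R^d}\#\{\text{components of }G(\X\cap B_2(u),1)\}\,du .
\]

\begin{lemm}\label{lem:func}
For each $R\ge1$ there is a constant $K_R$ such that
$\zeta:=\phi+K_R\kappa$ is nonnegative and satisfies P1--P4 and P5$'$, with
$c_1=0$.
\end{lemm}

\begin{proof}
Nonnegativity, P1 and P2 are clear. Property P5$'$ follows from
\eqref{hard} and the boundedness of the integrand of $\kappa$. Let
$\Y,\cZ$ be disjoint, let $P:=\partial_\cZ\Y$, and let $\ell_P$ be the
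volume of the set of points within distance $1$ of $P$. The integrand of
$\kappa(\Y)+\kappa(\cZ)-\kappa(\Y\cup\cZ)$ is bounded and nonnegative. It
is at least $1$ within distance $1$ of $P$, and it vanishes beyond distance
$2$ from $P$. Hence
\[
\ell_P\le\kappa(\Y)+\kappa(\cZ)-\kappa(\Y\cup\cZ)\le C|P| .
\]

From each of the systems of $\Y$, $\cZ$ and $\Y\cup\cZ$, delete the sites
within distance $30dR$ of $P$. Using \eqref{hard} and a maximal
$2$-separated subset of $P$, we see that at most $K_R\ell_P$ sites are
deleted in all, for some constant $K_R$. Whether a point belongs to a
dipole depends only on its neighbours in $G(\cdot,1)$. The remaining
definitions involve only paths of diameter at most $20dR$ from an anchor.
So what is left of the third system is the disjoint union of what is left
of the first two, with no near pair between them. Therefore
$|\phi(\Y)+\phi(\cZ)-\phi(\Y\cup\cZ)|\le K_R\ell_P$. Since
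$\ell_P\le C|P|$, the two estimates give P3 and P4.
\end{proof}

For $s\ge10R$, divide $Q_s$ into congruent cubic \emph{cells} of side in
$(R/(4d),R/(2d)]$, with a power of $2$ cells along each side. Let $\Lambda$
be the grid graph on the cells, in which cells sharing a face are adjacent.
Points in the same or adjacent cells are within distance $R$. Points within
distance $2R$ lie in cells at graph distance at most $\ell:=9d^2$.

\begin{lemm}\label{lem:D}
In both models the following hold, for some $c_*>0$ and all large $R$.

(a) Given the positions of the sites and the near relation, the signs are
independent and uniform.

(b) The number $N$ of sites in any $j$ given cells satisfies
$\E e^N\le e^{CjR^d}$.

(c) Call a cell \emph{good} if it has at least $c_*R^d$ sites of each sign,
and each of its sites is near all other sites within distance $R$. Call it
\emph{bad} otherwise. Any $j$ given cells are all bad with probability at
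most $e^{-cj\sqrt R}$.
\end{lemm}

\begin{proof}
For Model I these are standard properties of Poisson processes. In Model
II, \eqref{hard} shows that each cell has at most $CR^d$ sites, which gives
(b).

For (a), exchange the first coordinates of the two points of a dipole. This
keeps them in $Q_s$, preserves their midpoint and distance, and reverses
the sign. By \eqref{hard}, applied before and after the exchange, no other
dipole is created or destroyed. In particular $\X^*$ is unchanged. Making
the exchange at all dipoles with midpoints in a fixed ball is an involution
of $Q_s^k$, for each $k$. It is piecewise a permutation of coordinates, so
it preserves Lebesgue measure. Using all balls with rational centre and
radius, we obtain (a).

For (c) we use the following result \cite{PP},
\cite[Proposition 10.13]{RGG}. If $t>\lambda_c$ and $\log a\ll u(a)\le a$,
then for large $a$ the probability that $G(\cH_{t,a},1)$ has two components
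of diameter greater than $u(a)$ is at most $e^{-cu(a)}$.

Given a cell, choose a cube $Q\subset Q_s$ of side $10R$ containing all
points of $Q_s$ within distance $3R$ of the cell. Outside an event of
probability at most $e^{-c\sqrt R}$, the graph $G(\cH_t\cap Q,1)$ has at
most one component of diameter greater than $\sqrt R$. This component then
contains the anchors of all sites within distance $R$ of the cell.
Rerouting paths through shields gives the second requirement for the cell
to be good.

Next, dipoles of either sign in an infinite component of $G(\cH_t,1)$ have
positive intensity. Indeed, with positive probability an infinite component
of $G(\cH_t\setminus B_2(o),1)$ has a vertex at distance less than $1$ from
$B_2(o)$. Given this, with positive probability the points in $B_2(o)$ form
a dipole of the chosen sign near $o$, its shields, and a chain leading to
that vertex. Such dipoles give sites for every $R$.

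Now count the sites of a given sign in the cell that are more than
$2\sqrt R$ from its boundary. The count depends only on the points in the
cell. Its mean is at least $2c_*R^d$, for a constant $c_*>0$. Split the
cell into $O(R^{d/2})$ cubes of side about $\sqrt R$. By \eqref{hard},
changing the points in one of them alters the count by $O(R^{d/2})$. By
Azuma's inequality the count is below $c_*R^d$ with probability at most
$e^{-cR^{d/2}}$.

So a cell can be bad only on an event of probability at most
$e^{-c\sqrt R}$ that is determined within distance $CR$ of it. Among any
$j$ such events at least $cj$ are mutually independent. This proves (c).
\end{proof}

\subsection{Contours}

For a set $A$ of cells, let $\partial A$ be the set of edges of $\Lambda$
between $A$ and its complement. Let $\alpha_A$ be the independence number
after all signs in $A$ are reversed, so that
$\alpha_\varnothing=\alpha_\Lambda=\alpha$. Call two edges of $\Lambda$
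\emph{linked} if they lie on a common walk of length at most $3\ell$. Call
a set of edges \emph{connected} if it is connected under this relation. For
an edge $e$, let $\mathcal A(e,m)$ be the family of $A$ such that
$\partial A$ is contained in a connected set of $m$ edges that includes
$e$.

The next lemma follows \cite{FFS,DZ}. It is the step that requires $d\ge3$.

\begin{lemm}\label{lem:chain}
Fix $\eps\in(0,1)$. There is $c_\eps>0$ such that for all large $R$, and
all $s\geq 10R$, $e$ and $m$,
\[
\Pr\Big[\max_{A\in\mathcal A(e,m)}(\alpha_A-\alpha)\ge\eps R^dm\Big]
\le\exp(-c_\eps R^dm^{1/4}).
\]
\end{lemm}

\begin{proof}
Suppose $|A\triangle A'|\le j$. Condition on everything except the signs of
the $N$ sites in $A\triangle A'$. Then $\alpha_A-\alpha_{A'}$ is an odd
function of these signs, and each sign affects it by at most $2$. By Lemma
\ref{lem:D}(a,b) and the Azuma--Hoeffding and Jensen inequalities, for
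$0\le\theta\le1$,
\[
\E e^{\theta(\alpha_A-\alpha_{A'})}\le\E e^{\theta^2N/2}
\le e^{C\theta^2jR^d}.
\]
Hence
\begin{equation}\label{inc}
\Pr[\alpha_A-\alpha_{A'}\ge R^du]\le\exp(-cR^du^2/j),\qquad0\le u\le j .
\end{equation}

We need an isoperimetric inequality. If $B$ is a box of cells with all
sides at most $L$, then
\begin{equation}\label{iso}
\min(|B\cap A|,|B\setminus A|)\le2L\,
\#\{\text{edges of }\partial A\text{ inside }B\}.
\end{equation}
To see this, join each cell of $B\cap A$ to each cell of $B\setminus A$ by
changing the coordinates in order. No edge is used more than $L|B|$ times.

A \emph{$k$-block} is a dyadic cube of $2^{kd}$ cells. For
$A\in\mathcal A(e,m)$, let $A_k$ be the union of the $k$-blocks having at
least half their cells in $A$. Then $A_0=A$. By \eqref{iso},
$|A\triangle A_k|\le2^{k+1}m$, and so $|A_k\triangle A_{k+1}|\le2^{k+3}m$.

Call a pair of adjacent $k$-blocks \emph{split} if exactly one is in $A_k$.
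By \eqref{iso}, a split pair contains at least $2^{k(d-1)}/8\ge4^k/8$ edges
of $\partial A$. So there are at most $q_k:=16dm4^{-k}$ split pairs. Let
$k^*$ be the first $k$ for which $q_k<1$ or $\Lambda$ is a $k$-block. Then
$A_{k^*}\in\{\varnothing,\Lambda\}$, and
\[
\alpha_A-\alpha=\sum_{k<k^*}(\alpha_{A_k}-\alpha_{A_{k+1}}).
\]

We count the possible sets $A_k$ for $k<k^*$, measuring length in cells. A
connected set of $m$ edges can be traversed from $e$ in at most $2m$ steps
of bounded length. Record the position after every $4^k$ steps, rounded to
$4^k\Z^d$. The record has at most $Cq_k$ terms, with boundedly many choices
for each successive term. So there are at most $e^{Cq_k}$ records. Each
split pair lies within distance $C4^k$ of the record, which leaves at most
$Cq_k2^{kd}$ candidates. We choose at most $q_k$ of these, and the choice
determines $A_k$ up to complementation. Thus the number of possible pairs
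$(A_k,A_{k+1})$ is at most $\exp(C(k+1)m4^{-k})$.

Apply \eqref{inc} with $j=2^{k+3}m$ and $u=\eps m2^{-k/4}/10$. These values
of $u$ sum to less than $\eps m$. So the probability in the statement is at
most
\[
\sum_{k<k^*}\exp\big(C(k+1)m4^{-k}-c\eps^2R^dm2^{-3k/2}\big).
\]
For large $R$, the second term in each exponent is at least twice the first
in absolute value. The numbers $m2^{-3k/2}$, $k<k^*$, form a geometric
sequence. They are all at least $cm^{1/4}$, since $q_k\ge1$. The bound
follows.
\end{proof}

A \emph{ground state} is a pair $(I,\omega)$, where $I$ is a maximum
independent set and $\omega$ assigns to each cell a majority sign of the
sites of $I$ in that cell. Ties, including cells with no site of $I$, may
be broken in any way. Call a site \emph{aligned} if its sign equals the
value of $\omega$ on its cell. In a good cell, all sites of $I$ are
aligned. In any cell, at most $CR^d$ sites of $I$ are not aligned: there
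are none in Model I, and in Model II this follows from \eqref{hard}.

Consider the edges of $\Lambda$ across which $\omega$ changes, together
with the edges that have a bad end. The connected components of this set
are the \emph{contours} of the ground state. Let $\Gamma$ be a contour. In
each $4$-cycle of $\Lambda$, the edges across which $\omega$ changes are
even in number and lie in one contour. Since $4$-cycles generate the cycle
space, the edges of $\Gamma$ across which $\omega$ changes form a set
$\partial A_\Gamma$. Here $A_\Gamma$ is determined up to complementation.

\begin{lemm}\label{lem:peierls}
For all large $R$, and all $s\geq10R$, $e$ and $m$, the probability that
some ground state has a contour of $m$ edges containing $e$ is at most
$\exp(-c\sqrt R\,m^{1/4})$.
\end{lemm}

\begin{proof}
Let $\Gamma$ be such a contour of $(I,\omega)$, and put $A:=A_\Gamma$. Let
$U$ be the set of cells within graph distance $\ell$ of an end cell of
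$\Gamma$. A bad cell within graph distance $\ell$ of $U$ has an edge linked
to $\Gamma$, so it is itself an end cell of $\Gamma$. Let $I'$ consist of
the sites of $I$ outside $U$ and all aligned sites in $U$.

We claim that $I'$ is independent once the signs in $A$ are reversed. Let
$x,y\in I'$ be near, and join their cells by a path of length at most
$\ell$. If neither lies in $U$, then both are in $I$, so they have the same
sign. The path avoids $\Gamma$, so both signs or neither are reversed.

Suppose instead that $x$ lies in $U$. Then $y$ lies in $U$ or in a good
cell, so both sites are aligned. Their new signs are therefore given by
$\omega'$, the function obtained by reversing $\omega$ on $A$. Now
$\omega'$ changes only across edges of other contours. The path has no such
edge, because all its edges are linked to $\Gamma$. So the new signs agree,
and the claim is proved.

Let $m'$ be the number of edges of $\Gamma$ with a bad end. Then
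$|I\setminus I'|\le CR^dm'$. Each other edge of $\Gamma$ joins two good
cells with opposite values of $\omega$. One of these has no site of $I$,
and so has at least $c_*R^d$ sites of $I'\setminus I$. Hence
\[
\alpha_A-\alpha\ge|I'|-|I|\ge R^d\big(c_*(m-m')/(2d)-Cm'\big).
\]
So there is $\eps\in(0,1)$, independent of $R$, such that either
$m'>\eps m$ or $\alpha_A-\alpha\ge\eps R^dm$. Lemma \ref{lem:chain} handles
the second alternative. In the first, at least $\eps m/(2d)$ of the at most
$2m$ end cells are bad. There are at most $C^m$ connected sets of $m$ edges
containing $e$. By Lemma \ref{lem:D}(c), this alternative has probability
at most $(4C)^me^{-cm\sqrt R}$.
\end{proof}

Call a ground state \emph{regular} if all its contours have at most
$(\log s)^5$ edges. By Lemma \ref{lem:peierls}, with probability tending to
$1$ as $s\to\infty$, all ground states are regular.

Consider a regular ground state, with $s$ large. The end cells of a contour
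$\Gamma$ lie in a box of side at most $C|\Gamma|$ cells. The complement of
this box in $\Lambda$ is connected, so we may and do choose $A_\Gamma$
inside the box. Reversing $\omega$ on each $A_\Gamma$ in turn gives a
constant function, whose value we call the \emph{phase}. Let $I^-$ be the
set of negative sites of $I$. The \emph{clusters} of a set $T$ of sites are
the components of $G(T,2R)$.

\begin{lemm}\label{lem:cluster}
Let $s$ be large, and let $(I,\omega)$ be a regular ground state with phase
$+$. For each cluster $\mathcal C$ of $I^-$ there is a contour $\Gamma$
such that $\mathcal C$ and the end cells of $\Gamma$ together have diameter
at most $CR|\Gamma|$.
\end{lemm}

\begin{proof}
Let $\bar A_\Gamma$ be $A_\Gamma$ together with the end cells of $\Gamma$.
A cell outside every $\bar A_\Gamma$ is good and has $\omega=+$, so it has
no site of $I^-$. Choose $\bar A_\Gamma$ maximal under inclusion among
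those meeting $\mathcal C$. It suffices to show that
$\mathcal C\subset\bar A_\Gamma$.

If not, there are $x,y\in\mathcal C$ within distance $2R$, with $x$ in
$\bar A_\Gamma$ and $y$ in $\bar A_{\Gamma'}\setminus\bar A_\Gamma$ for
another contour $\Gamma'$. A shortest path between their cells meets an end
cell of $\Gamma$. So it meets no end cell of $\Gamma'$, and therefore lies
in $A_{\Gamma'}$. A walk linking two edges of $\Gamma$ contains no edge of
$\Gamma'$. Hence all end cells of $\Gamma$ lie in $A_{\Gamma'}$.

For the same reason, the end cells of $\Gamma'$ lie all inside or all
outside $A_\Gamma$. In the first case the nonempty set
$A_\Gamma\cup A_{\Gamma'}$ has empty boundary and so equals $\Lambda$,
which is impossible for large $s$. In the second case
$A_\Gamma\setminus A_{\Gamma'}$ has empty boundary and so is empty. Then
$\bar A_\Gamma\subsetneq\bar A_{\Gamma'}$, contrary to maximality.
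\end{proof}

\subsection{A local formula for each phase}

For a finite set $T$ of sites of one sign, let $N(T)$ be its neighbourhood
in the bipartite graph, and put $\df(T):=|T|-|N(T)|$. With $T$ ranging over
sets of negative sites,
\begin{equation}\label{hall}
\alpha=n_++\max_T\df(T),
\end{equation}
and $I^-$ is a maximizer for every maximum independent set $I$. Also
\[
\df(T\cup T')+\df(T\cap T')\ge\df(T)+\df(T').
\]
Call $T$ \emph{tight} if $\df(T')<\df(T)$ for all $T'\subsetneq T$. If $T$
is tight and $T'$ is a maximizer, then the last display gives
$\df(T\cap T')\ge\df(T)$, so $T\subset T'$. A minimal maximizer $T^*$ is
tight. Hence $T^*$ is the union of all tight sets, and $T^*\subset I^-$.
Distinct clusters of $T^*$ have disjoint neighbourhoods, so each of them is
tight.

Let $T_u^\pm$ be the union of all tight sets of sites of sign $\pm$ with
diameter less than $u$. For $z\in\Z^d$, put
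\[
h_u^\pm(z):=|T_u^\pm\cap(z+Q_1)|-|N(T_u^\pm)\cap(z+Q_1)| .
\]
Then $h_0^\pm=0$ and $\df(T_u^\pm)=\sum_zh_u^\pm(z)$. The variable
$h_u^\pm(z)$ is determined by the Poisson points within distance $u+CR$ of
$z$. So it also makes sense in the \emph{stationary model}, in which $Q_s$
is replaced by $\R^d$.

For the model in $Q_s$, put $u_s:=(\log s)^6$,
$\Psi^\pm:=\df(T_{u_s}^\pm)$, and
\[
M:=n_+-n_-,\qquad V:=\Psi^++\Psi^-,\qquad W:=M+\Psi^--\Psi^+ .
\]

\begin{lemm}\label{lem:local}
Let $R$ be large.

(i) $\Pr[\phi=V+|W|]\to1$ as $s\to\infty$.

(ii) In the stationary model, for $0\le u\le u'$,
\[
\|h_u^\pm(o)-h_{u'}^\pm(o)\|_2\le\exp\big(-c\sqrt R\,(1+u/R)^{1/4}\big).
\]
\end{lemm}

\begin{proof}
(i) By \eqref{hall} and its analogue for positive sites, we always have
$\alpha\ge\max(n_++\Psi^-,n_-+\Psi^+)$. Suppose there is a regular ground
state with phase $+$. By Lemma \ref{lem:cluster}, for large $s$ all
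clusters of $T^*$ have diameter less than $u_s$. Then $T^-_{u_s}=T^*$, and
equality holds. The same argument applies to phase $-$. Now use
\eqref{konig}.

(ii) Fix $u,u'$, and let $E_z$ be the event that
$h_u^-(z)\ne h_{u'}^-(z)$ in the stationary model. Consider only those
$z\in Q_s\cap\Z^d$ that are more than $u'+CR$ from the boundary. For these,
the stationary model and the model in $Q_s$ give the same event. Let
$\Omega_s$ be the event that the latter has a regular ground state with
phase $+$. By Lemma \ref{lem:D}(a), $\liminf_s\Pr[\Omega_s]\ge1/2$.

On $\Omega_s\cap E_z$, some site within distance $CR$ of $z$ lies in
$T^-_{u'}\setminus T^-_u$. Its cluster in $T^*$ is tight, and so has
diameter at least $u$. Hence so does its cluster in $I^-$. By Lemma
\ref{lem:cluster}, there is a contour with
$m\ge m_0:=\max(1,u/(CR))$ edges within distance $CRm$ of $z$. By Lemma
\ref{lem:peierls},
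\[
\Pr[\Omega_s\cap E_z]\le\sum_{m\ge m_0}Cm^de^{-c\sqrt R\,m^{1/4}}
\le\exp\big(-c\sqrt R\,(1+u/R)^{1/4}\big).
\]
Average over $z$ and let $s\to\infty$. The events $E_z$ are stationary with
a finite range of dependence, so the proportion that occur tends to
$\Pr[E_o]$ in probability. Thus $\Pr[E_o]$ is at most twice the last bound.
Finally, $|h_u^-(o)|$ is at most the number of sites in $Q_1$, whose fourth
moment is at most $C$. The Cauchy--Schwarz inequality gives (ii) for $h^-$,
and $h^+$ is symmetric.
\end{proof}

\subsection{Proof of Theorems \ref{th:non} and \ref{th:bm}(ii)}

Let $Y_u(z)$ be the vector consisting of $h_u^+(z)$, $h_u^-(z)$ and the
numbers of sites of each sign in $z+Q_1$. In Model II, append the number of
Poisson points in $z+Q_1$ and the contribution of $z+Q_1$ to the integral
$\kappa$. All entries have fourth moments at most $C$. Let
$\Sigma_s:=\sum_zY_{u_s}(z)$, computed for the model in $Q_s$. Then $V$,
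$W$ and $n_\pm$ are linear functions of $\Sigma_s$. In Model II, so are
$|\cH_{t,s}|$ and $\kappa(\cH_{t,s})$.

\begin{lemm}\label{lem:joint}
Let $R$ be large. As $s\to\infty$, the vector
$s^{-d/2}(\Sigma_s-\E\Sigma_s)$ converges in distribution to a Gaussian
vector, with convergence of covariances. Moreover
$\lim_{s\to\infty}s^{-d}\Var W>0$.
\end{lemm}

\begin{proof}
First consider the stationary model. If $\|z\|\ge CR$ and
$u_0:=\min(u,\|z\|/3)$, then $Y_{u_0}(o)$ and $Y_{u_0}(z)$ are independent.
By Lemma \ref{lem:local}(ii), each entry of $\Cov(Y_u(o),Y_u(z))$ is then
bounded in absolute value by
\begin{equation}\label{cov}
C\exp\big(-c\sqrt R\,(1+\|z\|/R)^{1/4}\big),
\end{equation}
uniformly in $u$. The same lemma shows that these covariances converge as
$u\to\infty$.

For the model in $Q_s$, only $O(s^{d-1}u_s)$ of the nonzero terms of
$\Sigma_s$ can differ from their stationary versions. Each is correlated
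with $O(u_s^d)$ others, so together they contribute $o(s^d)$ to the
covariance matrix. By dominated convergence,
\[
s^{-d}\Cov(\Sigma_s)\to\sum_{z\in\Z^d}\lim_{u\to\infty}
\Cov(Y_u(o),Y_u(z)).
\]

We use the following form of \cite[Theorem 2.7]{CS}. Suppose that $j$
centred variables have third absolute moments at most $\theta^3$, a
dependency graph with degrees less than $D$, and a sum of variance $1$.
Then the sum is within $75D^{10}j\theta^3$ of the standard normal law in
Kolmogorov distance. For a linear function of $\Sigma_s$ with positive
limiting variance, this bound is $O(u_s^{10d}s^{-d/2})$, which tends to
$0$. Linear functions with zero limiting variance tend to $0$ after
normalization. The Cram\'er--Wold device gives the first assertion.

For the entries $h^\pm$, the bound \eqref{cov} holds for $\|z\|<CR$ as
well, by Lemma \ref{lem:local}(ii) with $u=0$. Hence
$\lim_ss^{-d}\Var\Psi^\pm\le CR^de^{-c\sqrt R}$. On the other hand, Lemma
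\ref{lem:D}(a,c) gives $\Var M=\E[n_++n_-]\ge cs^d$, with $c$ independent
of $R$. Since $W=M+\Psi^--\Psi^+$, the second assertion follows for large
$R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:non}]
Use Model II with $R$ large, and take $\zeta$ from Lemma \ref{lem:func}.
With $s=1/r_n$, the set $r_n^{-1}\Po_n$ has the law of $\cH_{t,s}$, and
$n=ts^d$. By Lemma \ref{lem:local}(i), with probability tending to $1$,
\[
\zeta(\cH_{t,s})=(V+K_R\kappa)+|W| .
\]
Reflection in the hyperplane $\{x_1=0\}$ preserves the law of $\cH_{t,s}$.
It preserves the near relation and reverses all signs. So it fixes $V$,
$\kappa$ and $|\cH_{t,s}|$, and sends $W$ to $-W$. Therefore $\E W=0$, and
$W$ is uncorrelated with the other three.

By Lemma \ref{lem:joint}, the hypothesis of Lemma \ref{lem:depo} holds with
$g(\Xi)=\Xi_1+|\Xi_2|$, where $\Xi_2$ is nondegenerate and independent of
$(\Xi_1,Z)$. Hence $\Xi_2'=\Xi_2$, and this variable is independent of
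$\Xi_1'$. Lemma \ref{lem:depo} gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bm}(ii)]
Scale space by $s:=n^{1/d}$. The Poissonized samples then give Model I with
$R=t^{1/d}$, and for samples of equal size $BM_n=\phi/2$. Exchanging the
signs shows that $(W,M)$ has mean zero and is uncorrelated with
$(V,n_++n_-)$. By Lemmas \ref{lem:local}(i) and \ref{lem:joint}, the
two-sample form of Lemma \ref{lem:depo} applies to $\phi$, with
$g(\Xi)=\Xi_1+|\Xi_2|$. Moreover $\Xi_1'$ and $\Xi_2'$ are independent, and
for some $\gamma\in\R$,
\[
\Var\Xi_2'=\lim_{s\to\infty}s^{-d}\,\E(W-\gamma M)^2 .
\]
It remains to show that this is positive. If $\gamma=0$, that is part of
Lemma \ref{lem:joint}.

Suppose $\gamma\ne0$. Let $M_0$ be the sum of the signs of the sites that
have no other site within distance $R$. A negative site of this kind
contributes $-1$ to $M$ and $1$ to $\Psi^-$. A positive one contributes $1$
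to both $M$ and $\Psi^+$. So $W$ does not depend on these signs, and
$\E[WM_0]=0$. Also $\E[MM_0]=\E M_0^2$, which is the expected number of
such sites and is of order $s^d$. By the Cauchy--Schwarz inequality,
$\E(W-\gamma M)^2\ge\gamma^2\,\E M_0^2$. Hence $\Var\Xi_2'>0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AW} M. Aizenman and J. Wehr (1990). Rounding effects of quenched
randomness on first-order phase transitions. \emph{Comm. Math. Phys.}
{\bf 130}, 489--528.
\bibitem{AB} F. Avram and D. Bertsimas (1993). On central limit theorems in
geometrical probability. \emph{Ann. Appl. Probab.} {\bf 3}, 1033--1046.
\bibitem{Ch} S. Chatterjee (2017). Central limit theorem for the free
energy of the random field Ising model. arXiv:1710.09013.
\bibitem{CS} L. H. Y. Chen and Q.-M. Shao (2004). Normal approximation
under local dependence. \emph{Ann. Probab.} {\bf 32}, 1985--2028.
\bibitem{DZ} J. Ding and Z. Zhuang (2024). Long range order for random
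field Ising and Potts models. \emph{Comm. Pure Appl. Math.} {\bf 77},
37--51.
\bibitem{FFS} D. S. Fisher, J. Fr\"ohlich and T. Spencer (1984). The Ising
model in a random magnetic field. \emph{J. Stat. Phys.} {\bf 34}, 863--870.
\bibitem{HH} P. Hall and C. C. Heyde (1980). \emph{Martingale Limit Theory
and its Application.} Academic Press.
\bibitem{IM} Y. Imry and S.-K. Ma (1975). Random-field instability of the
ordered state of continuous symmetry. \emph{Phys. Rev. Lett.} {\bf 35},
1399--1401.
\bibitem{LP} G. Last and M. Penrose (2018). \emph{Lectures on the Poisson
Process.} Cambridge University Press.
\bibitem{MP} D. Mitsche and M. D. Penrose (2021). Limit theory of
combinatorial optimization for random geometric graphs. \emph{Ann. Appl.
Probab.} {\bf 31}(6). Numbering follows arXiv:2006.14915.
\bibitem{RGG} M. Penrose (2003). \emph{Random Geometric Graphs.} Oxford
University Press.
\bibitem{PP} M. D. Penrose and A. Pisztora (1996). Large deviations for
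discrete and continuous percolation. \emph{Adv. Appl. Probab.} {\bf 28},
29--52.
\bibitem{PY} M. D. Penrose and J. E. Yukich (2004). Normal approximation in
geometric probability. arXiv:math/0409088.
\bibitem{Su} Z.-Y. Su (2026). A boundary comparison method for Gaussian
fluctuations in planar Euclidean optimization. arXiv:2611.31241.
\end{thebibliography}

\end{document}
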